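\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Push-up and regularity of generalized products]{Sharp conditions for push-up and regularity of generalized Lorentzian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soultanis proved that a generalized Lorentzian product of an interval and a metric space has the push-up property if its data are Lipschitz in time, and left open whether it is then a regular Lorentzian length space. We characterize the moduli of continuity in time, translation invariant or not, that guarantee push-up. We also answer the regularity question affirmatively under a much weaker hypothesis: it suffices that the light cones depend on time with an Osgood modulus, up to a term of bounded variation. Only continuity is required of the conformal factor and of the dependence on space.

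The Osgood condition is sharp for regularity, even among products that are already Lorentzian length spaces. The method also shows that maximizing curves have a causal character in continuous spacetimes well below Lipschitz regularity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and outline of results}
Two basic facts of causality theory are at risk when a Lorentzian metric is merely continuous. One is the \emph{push-up property}: $p\le q\ll r$ and $p\ll q\le r$ each imply $p\ll r$. The other is that maximizing curves are either time-like or null. For locally Lipschitz metrics the first is due to Chru\'sciel--Grant \cite{CG} and the second to Graf--Ling \cite{GL}; see \cite{LLS} for a refinement and \cite{MS} for Lorentz--Finsler spaces. Both can fail for H\"older metrics \cite{CG,GKSS,GHS}. In the synthetic theory of Kunzinger--S\"amann \cite{KS}, the first fact is built into the notion of a Lorentzian length space, and the second corresponds to \emph{regularity}.

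Extending the generalized cones of \cite{AGKS}, Soultanis \cite{S} gave a meaning to the expression $-h^2\ud s^2+d_s^2$, where $\F=\{d_s\}_{s\in I}$ is a family of metrics on a space $X$. His main theorem says that the resulting \emph{generalized Lorentzian product} $hI\times_\F X$ satisfies push-up, and is a Lorentzian length space, if $h$ and $\log d_s$ are locally Lipschitz in $s$ \cite[Theorem 1.3, Corollary 1.4]{S}. He obtained regularity for conformal families that are Lipschitz in both time and space \cite[Theorem 1.6]{S}. Whether Lipschitz dependence on time suffices was left open, even for manifolds \cite[Section 1.4]{S}.

In this article we prove (1) an exact criterion for a modulus in time to guarantee push-up (Theorem \ref{thm:push-up}), (2) regularity under an Osgood or bounded variation condition on the light cones alone (Theorem \ref{thm:regular}), and (3) the sharpness of the Osgood condition for regularity (Theorem \ref{thm:nonregular}).

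\subsection{Generalized Lorentzian products and time moduli}
We keep the standing assumptions of \cite{S}. Thus $I\subset\R$ is an open interval, $X$ is locally compact, $h:I\times X\to(0,\infty)$ is continuous, and the length metrics induced by the $d_s$ generate the topology of $X$. Moreover, for compact $J\subset I$ and $K\subset X$ there are $r>0$ and a function $\varpi$ with $\varpi(0+)=0$ such that
\begin{equation}\label{eq:cont}
\Big|\log\frac{d_s(x,x')}{d_{s'}(x,x')}\Big|\le\varpi(|s-s'|)
\end{equation}
for $s,s'\in J$ and distinct $x,x'\in K$ with $\inf_{s\in J}d_s(x,x')<r$.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. It is \emph{Osgood} if $\int_0^1\ud r/\omega(r)=\infty$. We also allow moduli that vary with time.

\begin{defn}
A \emph{time modulus} on an interval $J$ is a continuous symmetric function $\rho:J\times J\to[0,\infty)$, vanishing on the diagonal, with
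\[
\max\{\rho(s,s'),\rho(s',s'')\}\le\rho(s,s'')\le\rho(s,s')+\rho(s',s''),\qquad s\le s'\le s''.
\]
It \emph{controls the light cones} on $J\times K$ if
\begin{equation}\label{eq:cones}
\limsup_{x'\to x}\Big|\log\frac{d_s(x,x')/h(s,x)}{d_{s'}(x,x')/h(s',x)}\Big|\le\rho(s,s'),\qquad s,s'\in J,\ x\in K.
\end{equation}
It has the \emph{uniqueness property} if every solution of
\begin{equation}\label{eq:ode}
y'(t)=e^{\rho(t,y(t))}
\end{equation}
whose graph lies in $J\times J$ and meets the diagonal is the identity $y(t)=t$.
\end{defn}

The hypotheses of \cite[Theorem 1.3]{S} imply \eqref{eq:cones} with $\rho(s,s')=C|s-s'|$. Note that \eqref{eq:cones} involves only the quotient $d_s/h$, so it does not restrict the conformal factor.

\subsection{Push-up and Lorentzian length spaces}

\begin{thm}\label{thm:push-up}
\leavevmode
\begin{enumerate}
\item Suppose that, for each compact interval $J\subset I$ and compact $K\subset X$, the light cones on $J\times K$ are controlled by a time modulus with the uniqueness property. Then $hI\times_\F X$ satisfies push-up and is a strongly causal Lorentzian length space.
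\item Conversely, let $\rho$ be a time modulus on $I$ without the uniqueness property. Then there is a product with $X=\R$, $h\equiv1$ and $|\log(d_s/d_{s'})|\le\rho(s,s')$ in which push-up fails.
\end{enumerate}
\end{thm}

By Lemma \ref{lem:osgood}, part (1) applies to
\begin{equation}\label{eq:composed}
\rho(s,s')=\omega(|\phi(s)-\phi(s')|)
\end{equation}
for every Osgood modulus $\omega$ and every continuous non-decreasing $\phi$. For $\omega(r)=r$ this is a bounded variation condition, which implies no particular modulus of continuity.

\subsection{Regularity}
The next theorem contains \cite[Theorems 1.3 and 1.6]{S} and answers the question in \cite[Section 1.4]{S}.

\begin{thm}\label{thm:regular}
Suppose that, for each compact interval $J\subset I$ and compact $K\subset X$, the light cones on $J\times K$ are controlled by
\begin{equation}\label{eq:sum}
\rho(s,s')=\omega(|s-s'|)+|\phi(s)-\phi(s')|,
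\end{equation}
where $\omega=\omega_{J,K}$ is an Osgood modulus and $\phi=\phi_{J,K}$ is continuous and non-decreasing. Then every maximizing causal curve of positive length is time-like, and $hI\times_\F X$ is a regular Lorentzian length space.
\end{thm}

One might hope that the uniqueness property already implies regularity. It does not, and the counterexample exists for every modulus that is not Osgood.

\begin{thm}\label{thm:nonregular}
Let $\omega$ be a modulus that is not Osgood. There is a product with $I=X=\R$, $h\equiv1$ and $|\log(d_s/d_{s'})|\le\omega(|s-s'|)$ that satisfies the hypothesis of Theorem \ref{thm:push-up}(1) and contains a maximizing curve of positive length with a null segment. It is a Lorentzian length space, but not a regular one.
\end{thm}

Together these results settle the translation invariant case.

\begin{cor}\label{cor:equiv}
Given a modulus $\omega$, consider all generalized Lorentzian products whose light cones are controlled by $\omega(|s-s'|)$. The following are equivalent:
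\begin{enumerate}
\item $\omega$ is Osgood;
\item all of them satisfy push-up;
\item all of them are regular Lorentzian length spaces;
\item those among them that are Lorentzian length spaces are regular.
\end{enumerate}
\end{cor}

For general time moduli we have an exact criterion only for push-up. In particular, we do not decide whether \eqref{eq:composed} implies regularity.

\begin{remark}
It suffices to verify the hypotheses after a $C^1$ change of the time coordinate. In conformal time, a generalized cone $-\ud s^2+f(s)^2d^2$ with $f>0$ continuous satisfies \eqref{eq:cones} with $\rho=0$. So for locally compact length spaces we recover the results of \cite{AGKS} on push-up and causal character.
\end{remark}

\subsection{Remarks on continuous spacetimes}
The proofs do not need an orthogonal splitting. As in \cite{CG,GL}, causal curves in a spacetime are locally Lipschitz, and their causal type is prescribed almost everywhere.

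\begin{thm}\label{thm:manifold}
Let $(M,g)$ be a continuous spacetime. Suppose each point has coordinates $(s,x)$, with $\partial_s$ future time-like and the level sets of $s$ space-like, in which
\[
|(\Theta g)_{ij}(s,x)-(\Theta g)_{ij}(s',x)|\le\rho(s,s')
\]
for some continuous function $\Theta>0$ and some $\rho$ as in \eqref{eq:sum}. Then $(M,g)$ satisfies push-up, and every maximizing causal curve is either time-like or null.
\end{thm}

This extends \cite[Theorem 1.1]{GL}, for instance to all metrics with modulus of continuity $r\log(1/r)$, to continuous metrics with $\partial_sg\in L^1_sL^\infty_x$, and to arbitrary continuous conformal multiples of these.

We deform a causal curve by moving it in the time direction only, an idea from \cite[Lemma 1.15]{CG} and \cite[Proposition 5.1]{S}. The criterion \eqref{eq:ode} is modelled on the classical uniqueness theorems of Osgood and Kamke \cite[Chapter III]{H}. The use of bounded variation in a direction transversal to the solutions goes back to Bressan \cite{B}.

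The proof in \cite{GL} compares a gain of order $\sqrt\eps$ with a loss of order $\eps$. Under our hypotheses the loss need not be bounded by any power of $\eps$. We prove instead a reverse H\"older inequality along maximizing curves, valid at the scales permitted by $\omega$. This step borrows from the theory of quasi-minima \cite{GG} and of $A_\infty$ weights \cite{CF}.

\subsection*{Organization of the paper}
Section \ref{sec:background} collects background and reduces the axioms of a Lorentzian length space to a single property. Section \ref{sec:push-up} introduces time shifts and proves Theorem \ref{thm:push-up}(1). Theorems \ref{thm:regular} and \ref{thm:manifold} are proved in Section \ref{sec:regular}, and the counterexamples are in Section \ref{sec:examples}. The facts on ODEs that we use are stated in Appendix \ref{sec:ODE}.

\section{Background}\label{sec:background}

\subsection{Causal curves}
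Let $\beta$ be an absolutely continuous curve in $X$. For a.e.\ $t$, the limit
\[
v_\beta(s,t)=\lim_{r\to0}\frac{d_s(\beta_t,\beta_{t+r})}{|r|}
\]
exists for every $s\in I$ and is continuous in $s$. To see this, take metric derivatives for rational $s$ and use \eqref{eq:cont}. This is the generalized metric speed of \cite{S}.

An absolutely continuous curve $\gamma=(\alpha,\beta)$ with $\alpha'>0$ a.e.\ is \emph{causal} if $v_\beta(\alpha_t,t)\le h(\gamma_t)\alpha'(t)$ a.e. It is \emph{time-like} if the inequality is strict a.e., and \emph{null} if equality holds a.e. Its length is
\[
L(\gamma)=\int\sqrt{h(\gamma_t)^2\alpha'(t)^2-v_\beta(\alpha_t,t)^2}\,\ud t .
\]
We write $p\le q$ if $p=q$ or a causal curve runs from $p$ to $q$, and $p\ll q$ if a time-like curve does. The time separation $\tau(p,q)$ is the supremum of the lengths of causal curves from $p$ to $q$, with $\sup\varnothing=0$. A causal curve attaining it is \emph{maximizing}. The reverse triangle inequality holds by concatenation.

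Since $\alpha'>0$ a.e., $\alpha^{-1}$ is absolutely continuous, so every causal curve can be \emph{parametrized by time} as $\gamma_t=(t,\beta_t)$. As background metric we use $|s-s'|+\bar d(x,x')$, where $\bar d$ is the length metric induced by one fixed $d_{s_0}$. It is locally bi-Lipschitz equivalent to the one in \cite{S}. By \eqref{eq:cont}, causal curves in a given compact set are uniformly Lipschitz when parametrized by time. We need two elementary facts.
\begin{itemize}
\item[(B1)] If $a<b$ in $I$, then $p\ll q$ for all $p$ near $(a,x)$ and $q$ near $(b,x)$.
\item[(B2)] Every neighbourhood $W$ of a point contains a neighbourhood $W'$ of that point such that causal curves with end points in $W'$ stay in $W$.
\end{itemize}
For (B1), join the $X$-components by a curve of small $\bar d$-length and traverse it at constant speed. For (B2), use the uniform Lipschitz bound in a compact neighbourhood.

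The next lemma is a version of \cite[Propositions 4.6 and 4.7]{S}.

\begin{lemma}\label{lem:limit}
Let $\gamma_n$ be causal curves from $p_n$ to $q_n$ in a fixed compact set, with $p_n\to p$ and $q_n\to q$. Then $p\le q$. If $p=q$, then $L(\gamma_n)\to0$. Otherwise some causal curve $\gamma$ from $p$ to $q$ has $L(\gamma)\ge\limsup L(\gamma_n)$.
\end{lemma}

\begin{proof}
Write $\gamma_n(t)=(t,\beta_n(t))$ and let $\ell_n(t)$ be the length of $\gamma_n$ up to time $t$. Both $\gamma_n$ and $\ell_n$ are uniformly Lipschitz, which settles the case where $p$ and $q$ have the same time coordinate. Otherwise pass to a subsequence realizing the upper limit, along which $\gamma_n\to\gamma=(\mathrm{id},\beta)$ and $\ell_n\to\ell$. By Minkowski's inequality and \eqref{eq:cont},
\[
(\ell_n(t+r)-\ell_n(t))^2+(1-o(1))\,d_t(\beta_n(t),\beta_n(t+r))^2\le\Big(\int_t^{t+r}h(\gamma_n)\Big)^2,
\]
where $o(1)\to0$ as $r\downarrow0$, uniformly in $n$. Let $n\to\infty$, divide by $r^2$ and let $r\downarrow0$. We get $\ell'(t)^2+v_\beta(t,t)^2\le h(\gamma_t)^2$ a.e., which proves the claim.
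\end{proof}

\subsection{Lorentzian length spaces}
We use the definitions of \cite[Sections 2 and 3]{KS}. Call a non-constant locally Lipschitz curve $\sigma$ a \emph{$\le$-curve} if $\sigma_t\le\sigma_{t'}$ for $t<t'$. Its $\tau$-length $L_\tau(\sigma)$ is the infimum of $\sum\tau(\sigma_{t_{i-1}},\sigma_{t_i})$ over partitions. In a \emph{Lorentzian pre-length space}, $\tau$ is lower semicontinuous, satisfies the reverse triangle inequality and is positive exactly on $\ll$. Such a space is a \emph{Lorentzian length space} if it is causally path connected, locally causally closed and localizable, and $\tau$ is the supremum of the $\tau$-lengths of $\le$-curves.

Localizability asks for open neighbourhoods $\Omega$ in which $\le$-curves have bounded metric length, every point has non-empty chronological past and future, and the local time separation is finite, continuous and attained. The space is \emph{regular} if, in addition, for $p\ll q$ in $\Omega$ the maximizer is time-like and strictly longer than any $\le$-curve in $\Omega$ from $p$ to $q$ with a null segment. In a regular space all maximal curves are time-like or null \cite[Theorem 3.18]{KS}.

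\begin{prop}\label{prop:axioms}
Suppose that
\begin{equation}\label{eq:P}
\tau(p,q)>0\ \Longrightarrow\ p'\ll q'\text{ for all $(p',q')$ near $(p,q)$.}
\end{equation}
Then $hI\times_\F X$ satisfies push-up and is a strongly causal Lorentzian length space. If, in addition, maximizing curves of positive length are time-like, then it is regular.
\end{prop}

\begin{proof}
By \eqref{eq:P}, the relation $\ll$ is open and equals $\{\tau>0\}$. Push-up follows from the reverse triangle inequality.

For lower semicontinuity we argue as in \cite[Lemma 3.25]{AGKS}. Let $\gamma$ run from $p$ to $q$ with $L(\gamma)>0$. Remove an initial and a final piece, each of positive length less than $\eps$. By \eqref{eq:P}, the remaining curve can be prolonged to join any $p'$ near $p$ to any $q'$ near $q$. Hence $\tau(p',q')\ge L(\gamma)-2\eps$.

Causal path connectedness holds by definition. Every causal curve from $p$ to $q$ satisfies $L\le L_\tau\le\tau(p,q)$, and the second inequality holds for all $\le$-curves. So $\tau$ is the supremum of $\tau$-lengths.

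The set $\Omega=\{z:(a-r,x)\ll z\ll(a+r,x)\}$ is an open neighbourhood of $(a,x)$, and is causally convex by push-up. By (B2) it shrinks to $(a,x)$ as $r\to0$, which gives strong causality. For small $r$, causal curves with end points in $\overline\Omega$ stay in a fixed compact set. Lemma \ref{lem:limit} then shows that $\le$ is closed on $\overline\Omega$, and that on $\Omega$ the function $\tau$ is finite, upper semicontinuous and attained. The distance between causally related points of $\Omega$ is at most a constant times their time difference, which bounds the metric length of $\le$-curves. Vertical segments give non-empty pasts and futures. Thus $\Omega$ is a localizing neighbourhood.

Finally, assume that maximizing curves of positive length are time-like. Let $p\ll q$ in $\Omega$, and suppose that a $\le$-curve in $\Omega$ from $p$ to $q$ has $\tau$-length $\tau(p,q)$ and a null segment from $p'$ to $q'\ne p'$. Then $\tau(p',q')=0$ and $\tau(p,q)\le\tau(p,p')+\tau(q',q)$. Concatenating maximizers from $p$ to $p'$, from $p'$ to $q'$ and from $q'$ to $q$ gives a maximizing curve of positive length that is not time-like, a contradiction.
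\end{proof}

\section{Time shifts and the push-up property}\label{sec:push-up}

\subsection{Time shifts}\label{sec:shifts}
Fix a causal curve $\gamma_t=(t,\beta_t)$, $t\in[a,b]$, and a time modulus $\rho$ that controls the light cones on $[a,b]\times\beta([a,b])$. Put
\[
\Phi(s,t)=\frac{v_\beta(s,t)}{h(s,\beta_t)}.
\]
If $A\subset[a,b]$ is a closed interval and $y:A\to[a,b]$ is Lipschitz with $y'>0$ a.e., we call $\gamma^y=(y,\beta|_A)$ a \emph{time shift} of $\gamma$. Only the following properties of time shifts will be used.
\begin{itemize}
\item[(S1)] $\gamma^y$ is causal if and only if $y'\ge\Phi(y,t)$ a.e., and time-like if and only if the inequality is strict a.e.
\item[(S2)] There is $\Lambda\ge1$ such that every causal time shift satisfies
\[
\Lambda^{-1}L(\gamma^y)\le\int_A\sqrt{y'\,(y'-\Phi(y,t))}\,\ud t\le\Lambda L(\gamma^y).
\]
\item[(S3)] For a.e.\ $t$ and all $s\in[a,b]$ we have $\Phi(s,t)\le e^{\rho(t,s)}\Phi(t,t)$.
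\end{itemize}
Here (S1) is the definition. Property (S2) holds because $y'\le y'+\Phi\le2y'$ and $h$ is bounded above and below on compact sets. Property (S3) is \eqref{eq:cones} with $x=\beta_t$ and $x'=\beta_{t+r}$.

Define
\[
u(t)=\tfrac12\big(1-\Phi(t,t)\big)\in[0,\tfrac12].
\]
Then $\gamma$ is time-like if and only if $u>0$ a.e., and $L(\gamma)=0$ if and only if $u=0$ a.e. Moreover,
\begin{equation}\label{eq:upper}
L(\gamma|_A)\le\sqrt2\,\Lambda\int_A\sqrt u .
\end{equation}
Suppose that, for some constant $w>0$,
\begin{equation}\label{eq:super}
y'\ge e^{\rho(t,y)}(1-u)+w\quad\text{a.e.\ on }A.
\end{equation}
Then $y'\ge1/2$, and $y'-\Phi(y,t)\ge w$ by (S3). Hence $\gamma^y$ is time-like and
\begin{equation}\label{eq:lower}
L(\gamma^y)\ge\Lambda^{-1}|A|\sqrt{w/2}.
\end{equation}

\subsection{Lowering the end point}
By \emph{time reversal} we mean replacing $\rho(s,s')$ by $\rho(-s,-s')$ and $y(t)$ by $-y(-t)$. This preserves \eqref{eq:ode} and the uniqueness property.

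\begin{prop}\label{prop:lower}
If $\rho$ has the uniqueness property and $L(\gamma)>0$, then some time-like time shift of $\gamma$ runs from $\gamma_a$ to $(b',\beta_b)$, where $b'<b$.
\end{prop}

\begin{proof}
Extend $\rho(t,\cdot)$ to $\R$ by making it constant on $(-\infty,a]$ and on $[b,\infty)$. We first claim that a Lipschitz function $y$ on $[a,b]$ with $y'\le e^{\rho(t,y)}$ a.e.\ satisfies
\begin{equation}\label{eq:compare}
y(a)=a\ \Longrightarrow\ y\le\mathrm{id},\qquad y(b)=b\ \Longrightarrow\ y\ge\mathrm{id}.
\end{equation}
Suppose $y(a)=a$ and $y(t_1)>t_1$. Let $t_0$ be the last time before $t_1$ with $y(t_0)=t_0$. By Theorem \ref{thm:peano}, the maximal solution of \eqref{eq:ode} through $(t_0,t_0)$ is at least $y(t)>t$ on $(t_0,t_1]$. It stays in $[a,b]$ for a short time, which contradicts the uniqueness property. The second implication follows by time reversal.

For $\eps\in(0,1)$, Theorem \ref{thm:car} gives a solution on $[a,b]$ of
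\[
y_\eps'=e^{\rho(t,y_\eps)}(1-u)+\eps,\qquad y_\eps(a)=a.
\]
These functions are uniformly Lipschitz. Along a sequence $\eps\to0$ they converge uniformly to a solution of $y'=e^{\rho(t,y)}(1-u)$ with $y(a)=a$. By \eqref{eq:compare}, $y\le\mathrm{id}$. If $y(b)=b$, then \eqref{eq:compare} gives $y=\mathrm{id}$. The equation then forces $u=0$ a.e., contrary to $L(\gamma)>0$.

So $y(b)<b$, and $y_\eps(b)<b$ for some $\eps$. This $y_\eps$ is increasing, hence takes values in $[a,b]$, and it satisfies \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:push-up}(1)]
Let $p=(a,x)$ and $q=(b,x')$ satisfy $\tau(p,q)>0$. Proposition \ref{prop:lower} gives a time-like curve from $p$ to $(b',x')$ with $b'<b$. Applying the proposition to this curve with time reversed gives $(a',x)\ll(b',x')$ with $a'>a$. Now (B1) yields \eqref{eq:P}, and Proposition \ref{prop:axioms} applies.
\end{proof}

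\subsection{Moduli with the uniqueness property}
For a solution $y$ of \eqref{eq:ode}, the function $\delta(t)=y(t)-t$ is non-decreasing. So if the uniqueness property fails then, after a time reversal if necessary, there is a solution on some interval $[t_0,t_1]$ with
\begin{equation}\label{eq:branch}
\delta(t_0)=0,\qquad\delta>0\text{ on }(t_0,t_1].
\end{equation}

\begin{lemma}\label{lem:osgood}
If $\omega$ is Osgood, then the time moduli \eqref{eq:composed} and \eqref{eq:sum} have the uniqueness property. If $\omega$ is not Osgood, then $\omega(|s-s'|)$ does not have it.
\end{lemma}

\begin{proof}
Let $\omega$ be Osgood. By concavity, so is $r\mapsto\omega(r)+r$. Replacing $\omega$ by this modulus and $\phi$ by $\phi+\mathrm{id}$, we may assume in both cases that
\[
\rho(s,s')\le\omega(\phi(s')-\phi(s))\quad\text{and}\quad\phi(s')-\phi(s)\ge s'-s\qquad(s\le s').
\]
Suppose \eqref{eq:branch} holds. Shrink the interval so that $\rho(t,y(t))\le1/2$, whence $\delta'\le2\rho(t,y(t))\le1$. For large $k$ let $s_k$ be the first time at which $\delta=2^{-k}$. Then $s_k+2^{-k}\le s_{k-1}$. On $[s_{k+1},s_k]$, concavity gives
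\[
\delta'(t)\le2\omega\big(\phi(t+2^{-k})-\phi(t)\big)\le2^{k+1}\omega(2^{-k})\big(\phi(t+2^{-k})-\phi(t)\big).
\]
Since $\phi$ is monotone, the last factor has integral at most $2^{-k}(\phi(s_{k-1})-\phi(s_{k+1}))$ over $[s_{k+1},s_k]$. Therefore
\[
\int_{2^{-k}}^{2^{-k+1}}\frac{\ud r}{\omega(r)}\le\frac{2^{-k}}{\omega(2^{-k})}\le4\big(\phi(s_{k-1})-\phi(s_{k+1})\big).
\]
The right-hand side is summable in $k$, contradicting the Osgood condition.

If $\omega$ is not Osgood, then $\int_0^1\ud r/(e^{\omega(r)}-1)<\infty$. Separation of variables gives a solution of $\delta'=e^{\omega(\delta)}-1$ satisfying \eqref{eq:branch}.
\end{proof}

\section{Regularity}\label{sec:regular}

\subsection{A reverse H\"older inequality}
We keep the notation of Section \ref{sec:shifts} and write $m(A)=\int_Au$.

\begin{prop}\label{prop:RH}
Let $\gamma$ be maximizing, let $\rho$ be as in \eqref{eq:sum}, and assume $\rho(a,b)\le1/16$. Put $Q=3\Lambda^2$. Then every closed interval $A\subset[a,b]$ with $m(A)>0$ satisfies
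\begin{equation}\label{eq:RH}
8|A|\,\omega(m(A))\le m(A)\quad\Longrightarrow\quad\sqrt{|A|\,m(A)}\le Q\int_A\sqrt u .
\end{equation}
\end{prop}

\begin{proof}
Write $A=[a',b']$ and $m=m(A)$, and assume $8|A|\omega(m)\le m$. Extend $\phi|_{[a,b]}$ to $\R$ continuously by constants, and set
\[
\kappa(t)=\omega(m)+\phi(t+m)-\phi(t-m).
\]
Then $\int_A\kappa\le m/8+2m(\phi(b)-\phi(a))\le m/4$. Hence
\[
w=\frac1{|A|}\Big(m-2\int_A\kappa\Big)\ge\frac m{2|A|}.
\]
Define
\[
y(t)=t+\int_{a'}^t(w+2\kappa-u),\qquad t\in A.
\]
The non-negative functions $w+2\kappa$ and $u$ both have integral $m$ over $A$. So $y$ fixes $a'$ and $b'$, and $|y(t)-t|\le m$. Also $y'\ge1/2$, so $y$ maps $A$ to itself.

It follows that $\rho(t,y(t))\le\min\{\kappa(t),1\}$, and thus $e^{\rho(t,y)}\le1+2\kappa$. Consequently
\[
e^{\rho(t,y)}(1-u)+w\le1-u+2\kappa+w=y',
\]
which is \eqref{eq:super}. The curve $\gamma^y$ has the same end points as the maximizing curve $\gamma|_A$. By \eqref{eq:lower} and \eqref{eq:upper},
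\[
\frac{\sqrt{|A|m}}{2\Lambda}\le L(\gamma^y)\le L(\gamma|_A)\le\sqrt2\,\Lambda\int_A\sqrt u.\qedhere
\]
\end{proof}

This proof uses maximality only up to a constant factor, which is why the conformal factor plays no role. The next lemma converts \eqref{eq:RH} into positivity. The idea is that $u$ needs a time comparable to $m/\omega(m)$ to reduce its mass $m$ by a fixed factor.

\begin{lemma}\label{lem:positive}
Let $\omega$ be Osgood and $Q\ge1$. Suppose $0\le u\in L^1(a,b)$ satisfies \eqref{eq:RH} for every closed interval $A\subset[a,b]$ with $m(A)>0$. Then either $u=0$ a.e.\ or $u>0$ a.e.
\end{lemma}

\begin{proof}
Suppose that $Z=\{u=0\}$ has positive measure and $m([a,b])>0$. Let $t_0\in(a,b)$ be a density point of $Z$. After a reflection we may assume $m([t_0,b])>0$. Put
\[
B=9Q^2,\qquad m_k=B^{-k},\qquad\ell_k=\frac{m_k}{16\,\omega(m_k)}.
\]
For large $k$ let $s_k>t_0$ be the first time with $m([t_0,s_k])=m_k$. The sequence $s_k$ decreases to $t_*=\max\{t\ge t_0:m([t_0,t])=0\}$.

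We have $|[t_0,s_k]\setminus Z|/(s_k-t_0)\to0$. If $t_*=t_0$, this holds because $t_0$ is a density point. If $t_*>t_0$, it holds because $u=0$ a.e.\ on $[t_0,t_*]$. By the Cauchy--Schwarz inequality, for large $k$,
\[
Q\int_{t_0}^{s_k}\sqrt u\le Q\sqrt{|[t_0,s_k]\setminus Z|\,m_k}<\sqrt{(s_k-t_0)\,m_k}.
\]
So the premise of \eqref{eq:RH} fails for $[t_0,s_k]$, which means that $s_k-t_0>2\ell_k$.

We claim that $s_k-s_{k+1}>\ell_k/B$ for these $k$. If not, the interval $A=[s_k-\ell_k,s_k]$ satisfies $[s_{k+1},s_k]\subset A\subset[t_0,s_k]$. Hence $m_k/2\le m(A)\le m_k$, and
\[
8|A|\,\omega(m(A))\le8\ell_k\,\omega(m_k)=m_k/2\le m(A).
\]
Apply \eqref{eq:RH}, split $A$ at $s_{k+1}$, and use Cauchy--Schwarz on both parts:
\[
\sqrt{\ell_km_k/2}\le Q\int_A\sqrt u\le Q\Big(\sqrt{\ell_km_{k+1}}+\sqrt{\ell_km_k/B}\Big)=\tfrac23\sqrt{\ell_km_k}.
\]
This is false, since $1/\sqrt2>2/3$, and the claim follows. Therefore
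\[
\int_{m_k}^{m_{k-1}}\frac{\ud r}{\omega(r)}\le\frac{Bm_k}{\omega(m_k)}=16B\ell_k\le16B^2(s_k-s_{k+1}).
\]
Summing over large $k$ contradicts the Osgood condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $\gamma$ be maximizing and parametrized by time. Cover its domain by a finite chain of closed intervals $[a_i,b_i]$ with $\rho(a_i,b_i)\le1/16$, such that consecutive ones overlap in positive measure. The restriction of $\gamma$ to each interval is maximizing. By Proposition \ref{prop:RH} and Lemma \ref{lem:positive}, it is either null or time-like. Overlapping intervals give the same alternative, so $\gamma$ is null or time-like.

By Lemma \ref{lem:osgood} and the proof of Theorem \ref{thm:push-up}(1), property \eqref{eq:P} holds. Proposition \ref{prop:axioms} completes the proof.
\end{proof}

\subsection{Lorentzian manifolds}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
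Work in a relatively compact coordinate box inside one of the given charts. For $\xi\ne0$, the polynomial $\lambda\mapsto-g((\lambda,\xi),(\lambda,\xi))$ has positive leading coefficient and is negative at $0$. Hence
\[
-g((\lambda,\xi),(\lambda,\xi))=|g_{00}|\,\big(\lambda-N(s,x,\xi)\big)\big(\lambda+N(s,x,-\xi)\big),
\]
where $N>0$ is the positive root. Set $N(s,x,0)=0$. The function $N$ is positively homogeneous in $\xi$ and depends only on the conformal class of $g$.

For $|\xi|=1$, $\log N$ is a smooth function of $\xi$ and of the matrix $(\Theta g)_{ij}$. This matrix ranges over a compact subset of the open set of matrices with negative $00$-entry and positive definite spatial block. So for some $C$ and all $\xi\neq0$,
\[
C^{-1}|\xi|\le N(s,x,\xi)\le C|\xi|,\qquad|\log N(s,x,\xi)-\log N(s',x,\xi)|\le C\rho(s,s').
\]
A non-zero vector $(\lambda,\xi)$ is future causal exactly when $\lambda\ge N(s,x,\xi)$, and then $\lambda\le\lambda+N(s,x,-\xi)\le(1+C^2)\lambda$. Thus a causal curve in the box can be written as $(t,\beta_t)$, and (S1)--(S3) hold with $\Phi(s,t)=N(s,\beta_t,\beta'_t)$ and with $C\rho$ in place of $\rho$. The time modulus $C\rho$ is again of the form \eqref{eq:sum}.

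Propositions \ref{prop:lower} and \ref{prop:RH} therefore apply in each box. The assertion on maximizing curves follows from Lemma \ref{lem:positive} by covering with overlapping intervals, as above.

For push-up, it suffices to join the end points of a causal curve of positive length by a time-like curve. Cut the curve into finitely many pieces, each lying in an open box. One piece has positive length. By Proposition \ref{prop:lower}, it can be replaced by a time-like shift followed by a vertical segment. An adjacent piece, together with a short adjoining part of this time-like curve, is again a causal curve of positive length in a box, and can be replaced in turn. After finitely many steps the whole curve is time-like.
\end{proof}

\section{Sharpness}\label{sec:examples}
Both examples are metrics $-\ud s^2+f(s,x)^2\ud x^2$ on $I\times\R$ with $f\ge1$ continuous, patterned on the causal bubbles of \cite{CG,GHS}. They are generalized Lorentzian products with $h\equiv1$ and $d_s(x,x')=|\int_x^{x'}f(s,\xi)\,\ud\xi|$. Any bound on $|\log f(s,\cdot)-\log f(s',\cdot)|$ is inherited by $|\log(d_s/d_{s'})|$. A curve $(t,\beta_t)$ is causal exactly when $f(t,\beta_t)|\beta_t'|\le1$ a.e.

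\subsection{Failure of push-up}

\begin{proof}[Proof of Theorem \ref{thm:push-up}(2)]
Push-up is symmetric under time reversal, so we may assume that a solution $y$ of \eqref{eq:ode} satisfies \eqref{eq:branch}. Let $\pi:\R\to[t_0,t_1]$ be the nearest point projection and set
\[
f(s,x)=e^{\rho(s,\pi(x))}.
\]
A time modulus is a pseudometric, so $|\log f(s,x)-\log f(s',x)|\le\rho(s,s')$.

Choose $s_0<t_0$ in $I$ and put
\[
x_0=t_0-\int_{s_0}^{t_0}e^{-\rho(s,t_0)}\ud s,\qquad p=(s_0,x_0),\quad q=(t_1,t_1),\quad r=(y(t_1),t_1).
\]
A null curve runs from $p$ to $(t_0,t_0)$ and continues along the diagonal to $q$. Thus $p\le q\ll r$.

Suppose $(s,\beta_s)$ is a time-like curve from $p$ to $r$. In $\{x\le t_0\}$ it satisfies $|\beta'_s|<e^{-\rho(s,t_0)}$, so it first reaches $x=t_0$ after time $t_0$. Let $s_2$ be the first time with $\beta=t_1$, and let $s_1>t_0$ be the last time before $s_2$ with $\beta=t_0$. The function $k(s)=s-y(\beta_s)$ is Lipschitz on $[s_1,s_2]$, and $k(s_1)>0$.

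Where $k>0$ we have $\beta_s\le y(\beta_s)<s$. The monotonicity of $\rho$ then gives $y'(\beta_s)\le f(s,\beta_s)$, and so $k'\ge0$ a.e.\ on this set. Hence $k(s_2)>0$, that is, $s_2>y(t_1)$. This is impossible, because the curve ends at time $y(t_1)$.
\end{proof}

\subsection{Failure of regularity}

\begin{proof}[Proof of Theorem \ref{thm:nonregular}]
Let $G(r)=\int_0^r\ud z/\omega(z)$, which is finite. Choose a smooth $\chi:[0,\infty)\to[0,G(1)]$ with $0\le\chi'\le1$ that is the identity near $0$ and constant on $[1,\infty)$. Put $\psi=G^{-1}\circ\chi$ on $[0,\infty)$ and $\psi=0$ on $(-\infty,0]$. Then $\psi\in C^1(\R)$ and $0\le\psi'\le\omega(\psi)$, with $\psi'=\omega(\psi)$ near $0$. Moreover $\psi>0$ on $(0,\infty)$, and $\psi$ equals a constant $\psi_1\in(0,1]$ on $[1,\infty)$. Define
\[
f(s,x)=1+\frac{\psi'(x)}{2\psi(x)}\min\{(s-x)_+,\psi(x)\}\quad(x>0),\qquad f(s,x)=1\quad(x\le0).
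\]
This function is continuous and non-decreasing in $s$. It equals $1$ on the diagonal and outside the strip $0<x<1$. By concavity of $\omega$, for $s\le s'$ and $x>0$,
\begin{equation}\label{eq:fmod}
f(s',x)-f(s,x)\le\frac{\omega(\psi(x))}{2\psi(x)}\min\{s'-s,\psi(x)\}\le\tfrac12\omega(s'-s).
\end{equation}
Hence $\rho(s,s')=\sup_x|\log f(s,x)-\log f(s',x)|$ is a time modulus that controls the light cones, and $\rho\le e^\rho-1\le\frac12\omega(|s-s'|)$.

\smallskip
\emph{Step 1: $\rho$ has the uniqueness property.}
For $t>0$ define $\xi=\xi(t)>0$ by $\xi+\psi(\xi)=t$, and put $\lambda(t)=\omega(\psi(\xi))/\psi(\xi)$. If $x\le\xi(t)$, then $f(\cdot,x)$ is constant on $[t,\infty)$. Since $\omega(r)/r$ is non-increasing, \eqref{eq:fmod} gives
\begin{equation}\label{eq:loclip}
e^{\rho(s,s')}-1\le\tfrac12\lambda(t)(s'-s),\qquad0<t\le s\le s'.
\end{equation}
Also $\rho=0$ on $(-\infty,0]^2$. By Gr\"onwall's inequality, a solution $y=\mathrm{id}+\delta$ of \eqref{eq:ode} can leave the diagonal only at $t=0$, and only towards the future.

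Suppose $\delta(0)=0<\delta(t)$ for small $t>0$. From $\delta'\le\omega(\delta)/2$ we get $G(\delta(t))\le t/2$. Thus $\delta(t)\le\psi(t/2)\le\psi(\xi(t))$ for small $t$. On the other hand, \eqref{eq:loclip} gives $(\log\delta)'\le\lambda/2$, while for small $t$
\[
\frac{\ud}{\ud t}\log\psi(\xi(t))=\frac{\lambda(t)}{1+\psi'(\xi(t))}\ge\tfrac34\lambda(t).
\]
So $\delta/\psi(\xi)^{2/3}$ is non-increasing near $0$, and therefore bounded below by a positive constant as $t\downarrow0$. This contradicts $\delta\le\psi(\xi)\to0$. By Theorem \ref{thm:push-up}(1), the product is a Lorentzian length space.

\smallskip
\emph{Step 2: a maximizing curve.}
Let $\eta=\psi_1/48$, $p=(-1,-1)$ and $q=(2+\eta,2)$. Following the diagonal and then a vertical segment shows that $\tau(p,q)>0$. Since $f\ge1$, the causal curves from $p$ to $q$ lie in a compact set. Lemma \ref{lem:limit} gives a maximizing one, $\gamma_t=(t,\beta_t)$.

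The function $\beta$ is non-decreasing. Otherwise it takes the same value at two times without being constant in between, and the vertical segment would be strictly longer. Since $\beta'\le1$, the function $\delta(t)=t-\beta_t$ is also non-decreasing, from $0$ to $\eta$. Let $t_*$ and $t_1$ be the first times with $\beta=0$ and $\beta=1$, respectively. We claim that $\delta(t_*)=0$. Then $\gamma$ contains the null segment from $p$ to $(0,0)$, and the space is not regular by \cite[Theorem 3.18]{KS}.

Suppose $\delta(t_*)>0$. Then $\delta-\psi(\beta)$ is positive at $t_*$ and negative at $t_1$. Let $t_0$ be its last zero in $[t_*,t_1]$, and put
\[
\psi_0=\psi(\beta_{t_0})=\delta(t_0)\in(0,1],\qquad\zeta(t)=\sqrt{\psi_0\,\psi(\beta_t)},\qquad\zeta_1=\zeta(t_1)=\sqrt{\psi_0\psi_1}.
\]
On $[t_0,t_1]$ we have $0<\delta\le\psi(\beta)$, and so $f(t,\beta_t)\beta'_t=\beta'_t+\delta\zeta'/\zeta$. Causality gives $\delta'\ge\delta\zeta'/\zeta$. As $\delta(t_0)=\zeta(t_0)$, it follows that $\delta\ge\zeta$ on $[t_0,t_1]$.

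\smallskip
\emph{Step 3: a longer curve.}
We build a competitor from three pieces, and compare each with the corresponding piece of $\gamma$. Since $f\ge1$, the length of a causal curve is at most the Minkowski time separation of its end points.

The first piece follows the diagonal from $p$ to $(\beta_{t_0},\beta_{t_0})$. It replaces $\gamma|_{[-1,t_0]}$, at a loss of at most
\[
\sqrt{\psi_0\big(\psi_0+2(\beta_{t_0}+1)\big)}\le\sqrt{5\psi_0}.
\]

The second piece is $(y,\beta)$ on $[t_0,t_1]$, where $y=t-\zeta$. It starts at $(\beta_{t_0},\beta_{t_0})$. Because $0\le y-\beta=\delta-\zeta\le\psi(\beta)$, we have $f(y,\beta)\beta'=f(t,\beta)\beta'-\zeta'$. Hence
\[
y'-f(y,\beta)\beta'=1-f(t,\beta)\beta'=:n\ge0.
\]
Also $y'\ge n+\beta'>0$ a.e., so this piece is causal. The length elements of $\gamma$ and of $(y,\beta)$ are the values of $z\mapsto\sqrt{n(n+2z)}$ at $z=f(t,\beta)\beta'$ and at $z=f(y,\beta)\beta'$. This function is $1$-Lipschitz on $[0,\infty)$. So the loss on the second piece is at most $\int_{t_0}^{t_1}\zeta'\le\zeta_1\le\sqrt{\psi_0}$.

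The third piece is the straight segment from $(t_1-\zeta_1,1)$ to $q$, which lies in the flat region $x\ge1$. Put $\ell(z)=\sqrt{z(2+z)}$ and $z_1=\eta-\delta(t_1)\ge0$. The segment has length $\ell(z_1+\zeta_1)$, whereas the remaining part of $\gamma$ has length at most $\ell(z_1)$. Now $z_1+\zeta_1\le\eta$, and $\ell'\ge(3\eta)^{-1/2}$ on $(0,\eta]$. The gain is therefore at least $\zeta_1/\sqrt{3\eta}=4\sqrt{\psi_0}$.

In total the competitor is longer than $\gamma$ by at least $(3-\sqrt5)\sqrt{\psi_0}>0$. This contradicts maximality and proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
By Theorem \ref{thm:regular}, (1) implies (2), (3) and (4). If (1) fails, then (2) fails by Lemma \ref{lem:osgood} and Theorem \ref{thm:push-up}(2), while (3) and (4) fail by Theorem \ref{thm:nonregular}.
\end{proof}

\appendix
\section{Existence and comparison for ODEs}\label{sec:ODE}

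\begin{thm}[Carath\'eodory; {\cite[Chapter 2]{CL}}]\label{thm:car}
Let $U:[a,b]\times\R\to\R$ be bounded, measurable in the first variable and continuous in the second. For each $y_0\in\R$ there is a Lipschitz function $y$ on $[a,b]$ with $y(a)=y_0$ and $y'=U(t,y)$ a.e.
\end{thm}

\begin{thm}[Peano; {\cite[Chapter III, Sections 2 and 4]{H}}]\label{thm:peano}
Let $U:[a,b]\times\R\to\R$ be bounded and continuous. The problem $z'=U(t,z)$, $z(t_0)=z_0$, has a maximal solution $z$ on $[t_0,b]$. If $y$ is Lipschitz, $y(t_0)\le z_0$ and $y'\le U(t,y)$ a.e., then $y\le z$ on $[t_0,b]$.
\end{thm}

The comparison theorem is usually stated for the upper right Dini derivative of $y$. As $U$ is continuous, the a.e.\ inequality implies that form by integration.

\end{document}
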